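\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\mycase}[1]{\smallskip\noindent{\bf Case (#1):}}
\newcommand{\etal}{{\em et al.\/}}
\newcommand{\ALG}{\textsf{\upshape ALG}}
\newcommand{\PG}{\textsf{\upshape PG}}
\newcommand{\OPT}{\textsf{\upshape OPT}}
\newcommand{\rel}{\mathrm{rel}}

\numberwithin{equation}{section}

\title{On Packet Scheduling with Adversarial Jamming:\\
A Short Proof that Speedup 4 Suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Packet Scheduling with Adversarial Jamming, an online algorithm sends
packets of various sizes over a channel on which an adversary may destroy
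the current transmission at any moment. The algorithm gains the total size
of the packets that get through. B\"ohm, Je\.z, Sgall, and Vesel\'y proved
that their algorithm PrudentGreedy is $1$-competitive with speedup $4$,
using a non-local charging scheme that repeatedly rewrites the optimal
schedule.

We give a short, self-contained proof of this theorem, for the same
algorithm and for arbitrary packet sizes and release times. Packets get
time-dependent weights, defined backwards in time by a knapsack recurrence.
With these weights the algorithm does at least as well as the optimum in
every single segment of the schedule, and the cost of changing the weights
telescopes. As a by-product, the bound on the additive constant drops from
$10k\ell_k$ to $4k\ell_k$, where $k$ is the number of packet sizes and
$\ell_k$ is the largest one.
\end{abstract}

\section{Introduction}

We consider the model of packet scheduling on an unreliable channel due to
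Anta \etal~\cite{Anta} and Jurdzinski \etal~\cite{JKL}. Packets are released
over time and are sent one by one, without preemption. At moments picked by
an adversary the channel suffers a \emph{fault}. The packet in transmission
is then lost; the sender notices at once and may later send it again from
scratch. An online algorithm knows neither the future packets nor the future
faults, and it tries to maximize the total size of the packets it completes.

\subsection{Competitive Analysis with Speedup}

An algorithm has \emph{speedup} $s$ if it sends a packet of size $\ell$ in
time $\ell/s$, whereas the offline optimum needs time $\ell$. It is
\emph{$R$-competitive} if on every instance the optimum gains at most $R$
times as much as the algorithm, plus a constant that may depend on the set of
packet sizes but on nothing else in the instance. The question relevant here
is how much speedup is needed for $R=1$.

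\subsection{Previous and Related Results}

Without speedup, the best deterministic ratio for general sizes is
$3$~\cite{Anta,JKL}. If each size divides all the larger ones, speedup $2$
gives ratio $1$~\cite{JKL}. For general sizes, B\"ohm \etal~\cite{BJSV}
designed the algorithm \emph{PrudentGreedy} (\PG) and proved, as their main
result, that it is $1$-competitive for $s\ge4$; see also~\cite{Vesely}. They
also showed that no smaller speedup suffices for \PG, and that every
deterministic $1$-competitive algorithm needs speedup at least
$(3+\sqrt5)/2\approx 2.618$.

Their local analysis, which compares the two schedules between consecutive
faults, gives ratio $1$ only for $s\ge6$. The proof for $s=4$
in~\cite[Section~4]{BJSV}, the only one we are aware of, is non-local. It
defines a critical time for each size, sets some packets aside, and links
packets of equal size by charges directed backward, forward, or within a
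block between two faults. It then goes through the blocks, packs the
remaining packets of the optimum into those of the algorithm, and resolves
the conflicts between the packing and the charges by moving packets of the
optimum to later blocks. Its most technical part treats sizes that are
pending during only a part of a block.

\subsection{Our Results}

We prove the same theorem (Theorem~\ref{thm:four}) by a potential argument.
There are no critical times and no charges, the optimal schedule is never
modified, and we examine the behavior of \PG\ only with respect to sizes that
are pending throughout the interval in question. The new ingredient is the
recurrence~\eqref{eq:weights}, which defines weights under which a local
comparison works already at speed $4$.

The local facts that we need have counterparts in~\cite{BJSV}, and we prove
all of them from scratch. Our Lemmata~\ref{l:phase}, \ref{l:deficit},
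and~\ref{l:volume} are variants of Lemmata~2.2, 3.1, and~3.3 there, and the
largest-first packing in Lemma~\ref{l:packing} follows the first, easier case
of Lemma~4.4 there. Singling out the sizes with a large backlog is an idea
already present in the algorithm MGreedy of~\cite{JKL}. Knapsack functions
and their superadditivity are classical~\cite{GG}, and so is the use of
superadditive weights in packing problems; see the survey~\cite{CAV}.

Section~\ref{sec:prelims} recalls the algorithm and establishes one lemma on
its phases. Section~\ref{sec:four} contains the rest of the proof.

\section{Algorithm, Preliminaries, Notations}\label{sec:prelims}

An instance consists of a time horizon $[0,T]$, finitely many faults, and
finitely many packets with release times. The packet sizes are
$0<\ell_1<\dots<\ell_k$. We write $\ell(p)$ for the size of a packet $p$ and
$\ell(P)$ for the total size of a set $P$ of packets. A transmission that
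ends exactly at a fault succeeds, and another one may begin at that moment.
The total size of the packets that $\ALG$ completes by time $T$ is denoted by
$L_{\ALG}$. By $\PG(s)$ we mean \PG\ with speedup $s$, and $\OPT$ is an
optimal schedule at speed $1$.

A packet is \emph{pending} at time $t$ if it is released by time $t$ and \PG\
has not completed it by time $t$. Unlike in~\cite{BJSV}, this includes the
packet in transmission. The algorithm is not affected by this, since it makes
its decisions only when the channel is free.

\subsection{Algorithm PrudentGreedy (\PG)}

The algorithm of~\cite{BJSV} works in \emph{phases}. Let $\rel$ denote the
total size of the packets completed so far in the current phase. Call a size
$\ell$ \emph{eligible} if a packet of size $\ell$ is pending and the pending
packets smaller than $\ell$ have total size less than $\ell$.

\begin{center}
\fbox{\parbox{0.9\textwidth}{
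{\bf Algorithm PrudentGreedy (\PG)}
\begin{enumerate}[label=(\arabic*), nosep]
\item Wait until some packet is pending.
\item Start a phase by sending a packet of the largest eligible size.
\item While some pending packet has size at most $\rel$, send a largest such
packet.
\item End the phase and return to Step (1).
\end{enumerate}
A fault also ends the current phase and returns the algorithm to Step (1).
}}
\end{center}

The smallest pending size is always eligible, so \PG\ is never idle while a
packet is pending.

\begin{definition}
A size $\ell$ is \emph{backlogged} in $(u,v]$ if at every time in $[u,v)$
the pending packets of size $\ell$ have total size at least $\ell_k$.
\end{definition}

\begin{lemma}\label{l:phase}
Suppose that $\ell$ is backlogged in $(u,v]$ and there is no fault in $(u,v)$.
\begin{enumerate}[label=\rm(\roman*), nosep]
\item A phase that starts at a time $t\in[u,v)$ begins with a packet of size
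at most $\ell$ and does not end before $v$.
\item In any one phase, the packets smaller than $\ell$ that are completed in
$(u,v]$ have total size less than $2\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At time $t$ the pending packets of size $\ell$ have total size at least
$\ell_k$, so no larger size is eligible. Suppose that the phase ends before
$v$, with $\rel=r$. It ends by Step~(4), so at that moment all pending
packets are larger than $r$; in particular $\ell>r$. We may thus let $\ell'$
be the smallest size greater than $r$ that is pending at $t$. The packets
smaller than $\ell'$ pending at $t$ have size at most $r$, so all of them are
completed in the phase, and their total size is at most $r<\ell'$. Hence
$\ell'$ is eligible at $t$, and the first packet of the phase has size at
least $\ell'>r$. This is impossible, as that packet is counted in $r$.

(ii) Let $q$ be the last of these packets. If $q$ is started before $u$, it
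is the only one. Otherwise a packet of size $\ell$ is pending when $q$ is
started, so $\rel<\ell$ at that moment: either $q$ opens the phase and
$\rel=0$, or Step~(3) chooses $q$ rather than the packet of size $\ell$.
Thus $\rel<\ell+\ell(q)<2\ell$ when $q$ is completed.
\end{proof}

\section{PrudentGreedy with Speed 4}\label{sec:four}

\begin{theorem}\label{thm:four}
For every $s\ge4$ and every instance, $L_{\OPT}\le L_{\PG(s)}+4k\ell_k$.
In particular, $\PG(s)$ is $1$-competitive.
\end{theorem}

\paragraph{Intuition}
Consider a short interval of time. If a size is backlogged in it, \PG\
completes a large volume of packets of that size or larger. If it is not
backlogged, we have no such guarantee. But then \PG\ has sent almost all
packets of this size released so far, so \OPT\ is hardly ahead on them, and we
can afford to lower their value in the whole past. We lower it to the best
total value of backlogged packets that would fit in the place of one such
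packet. After that, \OPT\ has no advantage from sizes that are not backlogged,
and it is enough to compete with schedules made of backlogged sizes.

\paragraph{Outline of the proof}
We cut the schedule into short segments and show that backlogged sizes
whose sum is at most the gain of \OPT\ in a segment can be packed into the
packets that \PG\ completes there. Then we define the weights and follow the
weighted lead of \OPT\ from one segment to the next. Throughout, we fix the
instance and $s\ge4$, and we write \PG\ for $\PG(s)$.

\subsection{Segments and Packing}

The faults divide $(0,T]$ into blocks. Cut each block $(a,b]$ further at
those of the times $b-3\ell_k,\,b-6\ell_k,\dots$ that are greater than $a$.
This yields \emph{segments} $(t_{n-1},t_n]$, $n=1,\dots,N$, where $t_0=0$ and
$t_N=T$. Every segment has length at most $3\ell_k$ and no fault in its
interior. Moreover, it starts at time $0$ or at a fault, or else its length
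is exactly $3\ell_k$.

Let $B_n$ be the set of sizes backlogged in the $n$th segment, and let $P_n$
and $Q_n$ be the sets of packets completed in this segment by \OPT\ and by
\PG, respectively. Let $d_n(\ell)$ be the number of packets of size $\ell$
that \OPT\ completes by time $t_n$, minus the corresponding number for \PG.

\begin{lemma}\label{l:deficit}
If a size $\ell$ is not in $B_n$, then $d_n(\ell)\le 4\ell_k/\ell$.
\end{lemma}

\begin{proof}
At some time $\tau\in[t_{n-1},t_n)$, \PG\ has completed all but fewer than
$\ell_k/\ell$ of the packets of size $\ell$ released by then. Of those
released after $\tau$, \OPT\ completes at most
$(t_n-\tau)/\ell\le3\ell_k/\ell$ by time $t_n$.
\end{proof}

\begin{lemma}\label{l:volume}
Let $X=\ell(P_n)$, and let $\ell\in B_n$ satisfy $\ell\le X$. Then the packets
of size at least $\ell$ in $Q_n$ have total size greater than $2(X-\ell)$.
\end{lemma}

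\begin{proof}
Denote the segment by $(u,v]$ and let $Y=\ell(Q_n)$. The algorithm is busy
during the whole segment, and only its last transmission started before $v$
may be unfinished at $v$. Let $z$ be the size of this unfinished packet, or
$z=0$ if there is none. Then $s(v-u)\le Y+z$.

\mycase{i} $u=0$ or $u$ is a fault. Then $X\le v-u$ and a phase starts at
$u$. By Lemma~\ref{l:phase}(i), this phase covers the segment, and its first
packet has size at most $\ell\le v-u$, so it is completed by time $v$. An
unfinished packet is therefore chosen in Step~(3), which gives $z\le Y$. Hence
$Y\ge s(v-u)/2\ge 2X$. By Lemma~\ref{l:phase}(ii), packets smaller than $\ell$
contribute less than $2\ell$ to $Y$.

\mycase{ii} $v-u=3\ell_k$. Then $X\le4\ell_k$, as \OPT\ starts at most one
packet of $P_n$ before $u$, and $Y\ge(3s-1)\ell_k\ge11\ell_k$. At most two
phases contribute to $Q_n$: one started before $u$ and, by
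Lemma~\ref{l:phase}(i), one started in $[u,v)$. By Lemma~\ref{l:phase}(ii),
packets of size at least $\ell$ thus contribute more than
$11\ell_k-4\ell\ge9\ell_k-2\ell>2(X-\ell)$ to $Y$.
\end{proof}

We now regard each packet $q\in Q_n$ as a bin of capacity $\ell(q)$.

\begin{lemma}\label{l:packing}
Any items with sizes in $B_n$ and of total size at most $X=\ell(P_n)$ can be
packed into the bins $Q_n$.
\end{lemma}

\begin{proof}
Take the items from the largest to the smallest and put each into any bin
with enough room. Suppose that an item of size $\ell$ fits nowhere. Then each
bin of capacity at least $\ell$ has free space less than $\ell$. It therefore
contains an earlier item, which has size at least $\ell$, and so it is more
than half full. By Lemma~\ref{l:volume}, the items already packed have total
size greater than $X-\ell$. Together with the current item they exceed $X$, a
contradiction.
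\end{proof}

\subsection{Weights and the Potential}

\begin{definition}
The \emph{weight functions} $w_N,\dots,w_0\colon[0,\infty)\to[0,\infty)$ are
given by $w_N(x)=x$ and, for $n=N,\dots,1$,
\begin{equation}\label{eq:weights}
w_{n-1}(x)=\max\Big\{\sum_{j=1}^m w_n(y_j)\;:\;
m\ge0,\ \ y_1,\dots,y_m\in B_n,\ \ \sum_{j=1}^m y_j\le x\Big\}\,.
\end{equation}
\end{definition}

The list $y_1,\dots,y_m$ may be empty and may contain repetitions. Every $w_n$
is superadditive, in the sense that
\begin{equation}\label{eq:super}
\sum_j x_j\le x\quad\text{implies}\quad\sum_j w_n(x_j)\le w_n(x)\,.
\end{equation}
This is clear for $n=N$. For $n<N$, concatenating optimal lists for the
$x_j$'s gives a feasible list for $x$. Applying~\eqref{eq:super} to the lists
in~\eqref{eq:weights}, and considering the lists of length one, we obtain
\begin{equation}\label{eq:mono}
w_{n-1}(x)\le w_n(x)\quad\text{for all $x$, with equality if $x\in B_n$.}
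\end{equation}

\begin{lemma}\label{l:local}
For $n=1,\dots,N$ we have
$\sum_{p\in P_n}w_{n-1}(\ell(p))\le\sum_{q\in Q_n}w_{n-1}(\ell(q))$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_m$ attain the maximum in~\eqref{eq:weights} for
$x=\ell(P_n)$. Pack these items into the bins $Q_n$ by Lemma~\ref{l:packing}.
The items in a bin $q$ form a feasible list in~\eqref{eq:weights} for
$x=\ell(q)$. Together with~\eqref{eq:super}, this gives
\[
\sum_{p\in P_n}w_{n-1}(\ell(p))\;\le\;w_{n-1}(\ell(P_n))
\;=\;\sum_{j=1}^m w_n(y_j)\;\le\;\sum_{q\in Q_n}w_{n-1}(\ell(q))\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Consider the potential $\Phi_n=\sum_{i=1}^k w_n(\ell_i)\,d_n(\ell_i)$. We have
$\Phi_0=0$, $\Phi_N=L_{\OPT}-L_{\PG}$, and
\begin{equation}\label{eq:step}
\Phi_n-\Phi_{n-1}
=\sum_{i=1}^k w_{n-1}(\ell_i)\big(d_n(\ell_i)-d_{n-1}(\ell_i)\big)
+\sum_{i=1}^k\big(w_n(\ell_i)-w_{n-1}(\ell_i)\big)\,d_n(\ell_i)\,.
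\end{equation}
The first sum is the $w_{n-1}$-weight of $P_n$ minus that of $Q_n$, so it is
at most $0$ by Lemma~\ref{l:local}. In the second sum, the factor
$w_n(\ell_i)-w_{n-1}(\ell_i)$ is nonnegative by~\eqref{eq:mono}, and it is
nonzero only if $\ell_i\notin B_n$, in which case
$d_n(\ell_i)\le4\ell_k/\ell_i$ by Lemma~\ref{l:deficit}. Summing over $n$ and
using $w_N(\ell_i)=\ell_i$ and $w_0(\ell_i)\ge0$, we conclude that
\[
L_{\OPT}-L_{\PG}
\;\le\;\sum_{i=1}^k\frac{4\ell_k}{\ell_i}\sum_{n=1}^N
\big(w_n(\ell_i)-w_{n-1}(\ell_i)\big)
\;=\;\sum_{i=1}^k\frac{4\ell_k}{\ell_i}\big(\ell_i-w_0(\ell_i)\big)
\;\le\;4k\ell_k\,.\qedhere
\]
\end{proof}

\begin{remark}
The same potential recovers the bound $1+2/s$ of~\cite{BJSV} for every
$s\ge1$, and hence ratio $3$ without speedup. If no size in $B_n$ is at most
$X=\ell(P_n)$, then the first sum in~\eqref{eq:step} is at most
$w_{n-1}(X)=0$. Otherwise it is at most $X$, and $X\le 2\ell(Q_n)/s$ by the
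bounds $Y\ge s(v-u)/2$ and $Y\ge(3s-1)\ell_k$ from the two cases of
Lemma~\ref{l:volume}, which hold for all $s\ge1$. The estimate of the second
sum does not depend on $s$, so $L_{\OPT}\le(1+2/s)L_{\PG(s)}+4k\ell_k$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Anta}
Antonio Fern\'andez Anta, Chryssis Georgiou, Dariusz~R. Kowalski, Joerg
Widmer, and Elli Zavou.
\newblock Measuring the impact of adversarial errors on packet scheduling
strategies.
\newblock {\em J. Scheduling}, 19(2):135--152, 2016.

\bibitem{BJSV}
Martin B\"ohm, {\L}ukasz Je\.z, Ji\v{r}\'{\i} Sgall, and Pavel Vesel\'y.
\newblock On packet scheduling with adversarial jamming and speedup.
\newblock {\em Ann. Oper. Res.}, 298:7--42, 2021.
\newblock Preliminary version in Proc.\ of WAOA 2017, LNCS 10787: 190--206.
Our references to sections and lemmata follow arXiv:1705.07018.

\bibitem{CAV}
Fran\c{c}ois Clautiaux, Cl\'audio Alves, and Jos\'e Val\'erio de Carvalho.
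\newblock A survey of dual-feasible and superadditive functions.
\newblock {\em Ann. Oper. Res.}, 179:317--342, 2010.

\bibitem{GG}
Paul~C. Gilmore and Ralph~E. Gomory.
\newblock The theory and computation of knapsack functions.
\newblock {\em Oper. Res.}, 14(6):1045--1074, 1966.

\bibitem{JKL}
Tomasz Jurdzinski, Dariusz~R. Kowalski, and Krzysztof Lory\'s.
\newblock Online packet scheduling under adversarial jamming.
\newblock In {\em Proc.\ of WAOA 2014}, volume 8952 of {\em LNCS}, pages
193--206, 2015.
\newblock See also arXiv:1310.4935.

\bibitem{Vesely}
Pavel Vesel\'y.
\newblock {\em Online Algorithms for Packet Scheduling}.
\newblock PhD thesis, Charles University, Prague, 2018.

\end{thebibliography}

\end{document}
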